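\documentclass[onecolumn,11pt]{revtex4}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Bound States at Threshold. Decay into Any Number of Clusters.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a many--particle Hamiltonian whose eigenvalue reaches the bottom of the continuous spectrum as a parameter tends to a critical value. We prove that the eigenvalue is absorbed, and that the wave functions do not spread, if any two decay products repel each other more strongly than $3/(8\mu r^2)$, where $\mu$ is their reduced mass. Nothing is assumed about the number of decay products, their spectra, the degeneracy of the threshold or the statistics. A converse theorem shows that the constant is sharp and gives an exact criterion for ground states. For Coulomb forces, two likewise charged products in each decay channel suffice. This proves Gridnev's conjecture that an atom with $N_e$ electrons has a ground state at every critical charge $Z_{cr}<N_e-1$. We also find all points of the stability border of three charges that carry a bound state at threshold.
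\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $H(Z)$ be an $N$--particle Hamiltonian with bound states at parameter values $Z_n\to Z_{cr}$, and let their energies tend to the bottom of the continuous spectrum. The eigenvalue is said to be absorbed if $H(Z_{cr})$ has a square integrable state at that energy. For two particles the dividing line is the tail $2\mu V=3/(4r^2)$ \cite{GG,HJL}. The first many--body result was the theorem of M.~and T.~Hoffmann-Ostenhof and Simon on the two--electron atom \cite{HOS}. Gridnev \cite{G06} proved absorption in two situations. In the first no subsystem is bound, and all pair potentials obey $2\mu V\ge(3+\delta)/(4r^2)$ at large distances. In the second the threshold is a single isolated, nondegenerate level of two clusters that repel each other at this rate. For Coulomb repulsion he later admitted fermions and several isolated two--cluster levels \cite{G12}. For short--range forces and $N\ge3$, absorption is known when the subsystems have neither bound states nor virtual levels \cite{G12b,BBV}. For an atom with an infinitely heavy nucleus, Bellazzini, Frank, Lieb and Seiringer \cite{BFLS} proved it for $Z_{cr}<N_e-K$, where $K$ is the largest number of electrons that can be removed at no cost. Decay rates of atomic threshold states are studied in \cite{HJLa}, absence of threshold states is proved in \cite{HO,G12c,Goto}, and two--cluster thresholds are analyzed in detail in \cite{SW}. Our aim is to remove the assumptions on the structure of the threshold. Theorem~\ref{th:main} covers both situations of \cite{G06} and assumes only the repulsion between decay products. Theorem~\ref{th:atom} replaces $N_e-K$ by $N_e-1$ and allows a finite nuclear mass.

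The physical difficulty is that a decay product may itself be on the verge of falling apart. Its ground state then has no spectral gap and may decay only like a power, or it may not exist. The observation that resolves this is that the pieces of such a product are again decay products of the whole system. The repulsion that keeps the system from spreading therefore keeps each product from spreading too, and one can argue by induction. The quantity passed along in the induction is the constant in a Hardy inequality at infinity.

In Sec.~\ref{sec:2} we fix the notation and relate spreading to this constant. Sec.~\ref{sec:3} contains the localization estimates, and Sec.~\ref{sec:4} the main theorem. In Sec.~\ref{sec:5} we prove the converse and the exact criterion. Sec.~\ref{sec:6} treats Coulomb systems, and Sec.~\ref{sec:7} lists what remains open. The appendix shows that it is not enough to test the decays into two clusters.

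\section{Spreading and the Hardy Constant at Infinity}\label{sec:2}

We consider a system $S$ of $N$ particles in $\mathbb{R}^3$ with the Hamiltonian
\begin{equation}
H(Z)=H_0+\sum_{i<j}V_{ij}(Z;x_i-x_j).
\end{equation}
The configuration space $X=\{\sum m_ix_i=0\}$ carries the norm $|x|^2=2\sum m_i|x_i|^2$, so that $H_0=-\Delta$. One mass may be infinite; that particle then sits at the origin and is left out of the sum defining $|x|$. The particles may have spin, and some may be identical bosons or fermions. The potentials are real, independent of spin and invariant under exchange of identical particles. The Hamiltonian of each subsystem is restricted to the functions with the proper permutation symmetry. A superscript $n$ refers to $Z_n$, and quantities without it are taken at $Z_{cr}$. We always assume the following.
\begin{itemize}
\item[R1] $|V_{ij}(Z;z)|\le F(z)$ for $Z=Z_n,Z_{cr}$, where $F\in L^2_{loc}(\mathbb{R}^3)$ tends to zero at infinity.
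\item[R2] $V^n_{ij}\to V_{ij}$ in $L^2_{loc}(\mathbb{R}^3)$.
\end{itemize}
In \cite{G06} the convergence is required of the total potential, which gives R2 when the other particles are moved far away. By R1--2 the potentials are infinitesimally form bounded, uniformly in $n$, and converge in norm as forms on the Sobolev space $\mathcal H^1$.

A \emph{cluster} $A$ is a nonempty set of particles. Let $H_A$ be its internal Hamiltonian and $\xi_A$ its internal coordinate, and put $E_A=\inf\sigma(H_A)$, $\Sigma_A=\inf\sigma_{ess}(H_A)$ and $\Sigma=\Sigma_S$. A \emph{ground state} of $A$ is an eigenfunction with the eigenvalue $E_A$. A single particle has $E_A=0$ and is regarded as having a ground state. A \emph{decomposition} $a$ of $A$ is a partition into $k\ge2$ clusters. By the HVZ theorem \cite{RS}
\begin{equation}\label{hvz}
\Sigma_A=\min_a\sum_{B\in a}E_B .
\end{equation}
We have $E_A^n\to E_A$ and $\Sigma_A^n\to\Sigma_A$. The bound states are introduced by the last requirement.
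\begin{itemize}
\item[R3] $H^n\psi_n=\lambda_n\psi_n$, where $\|\psi_n\|=1$, $\lambda_n<\Sigma^n$ and $\lambda_n\to\Sigma$.
\end{itemize}
As in \cite{G06}, the sequence $\psi_n$ \emph{does not spread} if $\limsup_n\|\one_{|x|>R}\psi_n\|\to0$ as $R\to\infty$. It \emph{fully spreads} if $\|\one_{|x|\le R}\psi_n\|\to0$ for each $R$. The sequence is bounded in $\mathcal H^1$, and each of its weak limit points solves $H\psi=\Sigma\psi$. Hence, by Rellich's theorem, it fully spreads if $\Sigma$ is not an eigenvalue of $H$.

A decomposition attaining the minimum in (\ref{hvz}) at $Z_{cr}$ is called a \emph{break-up}, and its clusters are called \emph{fragments}. A \emph{channel} is a break-up all of whose fragments have ground states. Unless another system is named, these words refer to $S$. A cluster is \emph{tight} if it is a single particle or if $E_A<\Sigma_A$. Tight clusters have ground states. If a fragment is not tight, replacing it by any of its own break-ups gives again a break-up. In particular, every break-up can be refined to a channel.

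We say that an inequality for $H_A^n$ holds \emph{at infinity} if there are $R$ and $n_0$ such that it holds for all $n\ge n_0$, as a form inequality on the $\mathcal H^1$ functions vanishing for $|\xi_A|\le R$. Define
\begin{equation}
\kappa(A)=\sup\bigl\{c:\ H_A^n-\Sigma_A^n\ge c\,|\xi_A|^{-2}\ \text{at infinity}\bigr\}.
\end{equation}
The next theorem is Agmon's argument \cite{Agmon}, in the form used at thresholds in \cite{BBV,HJL}. The work lies in verifying its hypothesis.

\begin{theorem}\label{th:agmon}
Let $\kappa(S)>1$ and $0<s<\sqrt{\kappa(S)}-1$. There is a constant $C$ such that the following holds at $Z_{cr}$ and at all $Z_n$ with large $n$. The number of eigenvalues not exceeding the threshold, counted with multiplicity, is at most $C$, and their normalized eigenfunctions obey $\||x|^s\psi\|\le C$. If R3 holds, then $\psi_n$ does not spread, and a subsequence converges in norm to an eigenfunction of $H$ with the eigenvalue $\Sigma$.
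\end{theorem}

\begin{proof}
Put $\alpha=s+1$ and take $\alpha^2<c<\kappa(S)$, with the corresponding $R$. The inequality defining $\kappa(S)$ passes to the limit $Z_{cr}$. Let $g=\chi\min(|x|,L)^\alpha$, where $L>2R$ and the radial cutoff $\chi$ vanishes for $|x|\le R$ and equals one for $|x|\ge2R$. If $\psi$ is a normalized eigenfunction whose eigenvalue $\lambda$ does not exceed the threshold, then
\[
c\,\|g\psi/|x|\|^2\le\bigl(g\psi,[H(Z)-\lambda]g\psi\bigr)=\|\psi\nabla g\|^2\le\alpha^2\|g\psi/|x|\|^2+C',
\]
with $C'$ independent of $L$ and $Z$. Letting $L\to\infty$ gives the moment bound. These eigenfunctions are also bounded in $\mathcal H^1$, so they all lie in one compact subset of $L^2$. An orthonormal family in a compact set has bounded size, and the remaining claims follow from compactness.
\end{proof}

\section{Localization Estimates Revisited}\label{sec:3}

Given a decomposition $a$, we write $x=\xi+y$, where $\xi=(\xi_A)_{A\in a}$ and $y$ describes the centers of mass of the clusters. The splitting is orthogonal, and
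\begin{equation}
H^n=\sum_{A\in a}H_A^n-\Delta_y+I_a^n,\qquad I_a=\sum_{\{A,B\}\subset a}I_{AB},\qquad I_{AB}=\sum_{i\in A,\,j\in B}V_{ij}.
\end{equation}
Let $r_{AB}$ be the vector between the centers of mass of $A$ and $B$, and $\mu_{AB}$ their reduced mass. For a decomposition into two clusters $|y|^2=2\mu_{AB}|r_{AB}|^2$.

The usual IMS error is of the same order as the repulsion we want to use. We therefore use cutoffs of the kind introduced by Vugalter and Zhislin \cite{VZ}, see also \cite{BBV}.

\begin{lemma}\label{lem:part}
Fix $0<\varepsilon\le1$ and put $\tau_1=\tau_N=1$, $\theta_N=0$. For $k=2,\dots,N-1$ in turn, one may choose any $\theta_k>0$ that is sufficiently small in terms of $\tau_{k-1}$, and this determines a number $\tau_k\in(0,\theta_k)$. There are then functions $J_a$ with $\sum_aJ_a^2=1$, homogeneous of degree zero, Lipschitz on the unit sphere and invariant under exchange of identical particles within the clusters of $a$, with the following properties. If $a$ has $k$ clusters, then on $\supp J_a$
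\begin{equation}\label{supp}
|\xi|\le\theta_k|x|,\qquad |r_{AB}|,\ |x_i-x_j|\ge c_0\tau_{k-1}|x|\quad(i\in A,\ j\in B,\ A\ne B),
\end{equation}
where $c_0>0$ depends only on the masses. For $u\in\mathcal H^1$ vanishing near the origin,
\begin{equation}\label{ims}
(u,H^nu)\ge\sum_a\Bigl[(J_au,H^nJ_au)-\varepsilon\int_{|\xi|\ge\tau_k|x|}\frac{|J_au|^2}{|\xi|^2}\Bigr]-N\varepsilon\|u/|x|\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $t_a=|\xi|/|x|$, and let $t_k$ be the minimum of $t_a$ over the decompositions into $k$ clusters. Set $t_1=1$. Then $|\nabla t_k|\le1/|x|$. For $2\le k\le N-1$ define $\omega_k(t)=0$ for $t\ge\theta_k$, $\omega_k(t)=\sqrt\varepsilon(\theta_k-t)$ for $\theta_k/2\le t\le\theta_k$, and
\[
\omega_k(t)=\min\Bigl\{\frac\pi2,\ \frac{\sqrt\varepsilon\,\theta_k}{2}\Bigl(\frac{\theta_k}{2t}\Bigr)^{2\sqrt\varepsilon/\pi}\Bigr\}\qquad(t\le\theta_k/2).
\]
Let $[0,\tau_k]$ be the interval where $\omega_k=\pi/2$. Since $2\omega/\pi\le\sin\omega$ on $[0,\pi/2]$,
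\begin{equation}\label{omega}
\omega_k'(t)^2\le\varepsilon+\varepsilon\,t^{-2}\sin^2\omega_k(t)\,\one_{t\ge\tau_k}.
\end{equation}
Put $\omega_N=\pi/2$ and $J_k=\sin\omega_k(t_k)\prod_{2\le l<k}\cos\omega_l(t_l)$. Then $\sum_{k=2}^NJ_k^2=1$, and on $\supp J_k$ we have $t_k\le\theta_k$ and $t_{k-1}\ge\tau_{k-1}$.

Suppose that $t_{k-1}\ge\tau_{k-1}$ and $t_a\le\theta_k$, where $a$ has $k$ clusters. Merging two clusters $A,B$ of $a$ increases $|\xi|^2$ by $2\mu_{AB}|r_{AB}|^2$. Hence $2\mu_{AB}|r_{AB}|^2\ge(\tau_{k-1}^2-\theta_k^2)|x|^2$, which gives (\ref{supp}) for small $\theta_k$. Any other decomposition $b$ into $k$ clusters joins two particles that $a$ separates, so $t_b>2\theta_k$ if $\theta_k$ is small enough. Thus $J_k$ is the sum of the functions $J_a=J_k\one_{t_a\le\theta_k}$, whose supports are disjoint on the sphere, and $t_k=t_a$ on $\supp J_a$. The symmetry of $J_a$ is clear from its definition.

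Finally, apply the IMS formula for $k=2,\dots,N-1$ in turn, with the pair $\sin\omega_k(t_k)$, $\cos\omega_k(t_k)$ and the function $u\prod_{2\le l<k}\cos\omega_l(t_l)$. Bounding each error by (\ref{omega}) gives (\ref{ims}).
\end{proof}

Lemma~\ref{lem:part} applies to any subsystem. Together with R1 and (\ref{hvz}) it shows that $H_A^n\ge\Sigma_A^n-\eta$ at infinity for every $\eta>0$. From now on we write
\[
h_A^n=H_A^n-E_A^n\ge0 .
\]
Note that $h_A^n\ge H_A^n-\Sigma_A^n$. If $A$ is tight and has more than one particle, then $h_A^n\ge c>0$ at infinity.

The next lemma converts an inequality at infinity into one for all functions. An operator inequality of this type is also the key step in \cite{BFLS}. Here the small size of the negative term is essential. In the two lemmas below $\xi$ stands for $\xi_A$.

\begin{lemma}\label{lem:weight}
(a) Suppose that $h_A^n\ge c|\xi|^{-\beta}$ at infinity, where $c>0$ and $0\le\beta\le2$. Let $\alpha>0$, and assume $2\alpha^2\le c$ if $\beta=2$. Then there is $C$ such that for all large $n$ and $\rho$
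\begin{equation}\label{wa}
h_A^n\ge\frac c4|\xi|^{-\beta}\one_{|\xi|\ge\rho}-C\rho^{-2\alpha}\one_{|\xi|\le C}.
\end{equation}
(b) Suppose that $\kappa(A)\ge1$ and let $\eta>0$. Then for all large $n$ and $\rho$
\begin{equation}\label{wb}
h_A^n\ge\frac18|\xi|^{-2}\one_{|\xi|\ge\rho}-\eta\rho^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $h_A^n\ge U\ge0$ on the functions vanishing for $|\xi|\le R$, and let $g\ge0$ be a radial function vanishing there. Apply the IMS formula with $g/\sqrt{1+g^2}$ and $1/\sqrt{1+g^2}$, and use $h_A^n\ge0$ on the second piece. This gives
\begin{equation}\label{gform}
h_A^n\ge\frac{g^2U}{1+g^2}-\frac{|\nabla g|^2}{(1+g^2)^2}\ge\frac{g^2U-|\nabla g|^2}{1+g^2}.
\end{equation}

(a) Take $U=c|\xi|^{-\beta}$, and enlarge $R$ so that $2\alpha^2|\xi|^{-2}\le U$ for $|\xi|\ge R$. Put $g=\chi(|\xi|/\rho)^\alpha$, where $\chi$ rises from $0$ to $1$ between $R$ and $2R$. For $|\xi|\le2R$ the right side of (\ref{gform}) is at least $-C\rho^{-2\alpha}$. For $|\xi|\ge2R$ it is at least $\frac12Ug^2/(1+g^2)$, and $g\ge1$ when $|\xi|\ge\rho\ge2R$.

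(b) We may assume $\eta\le1$. Put $\epsilon=\eta/4$, $U=(1-\epsilon)|\xi|^{-2}$ and $g=\chi|\xi|/\rho$, where $\chi=\min\{1,\epsilon\log_+(|\xi|/R)\}$. Then
\[
g^2U-|\nabla g|^2\ge\rho^{-2}\bigl[(1-\epsilon)\chi^2-(\chi+\epsilon)^2\bigr]\ge-4\epsilon\rho^{-2}.
\]
For $|\xi|\ge\rho\ge Re^{1/\epsilon}$ we have $g=|\xi|/\rho\ge1$, and the middle expression in (\ref{gform}) equals
\[
\frac{g^2}{(1+g^2)|\xi|^2}\Bigl(1-\epsilon-\frac1{1+g^2}\Bigr)\ge\frac1{8|\xi|^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:alt}
Let $\beta\in\{1,2\}$, and suppose that $h_A^n\ge c|\xi|^{-\beta}$ at infinity with $c>0$. Then either
\begin{equation}\label{sub}
h_A^n\ge\delta(1+|\xi|)^{-\beta}\quad\text{for some $\delta>0$ and all large $n$,}
\end{equation}
or $(H_A-E_A)u=0$ has a nonzero solution $u\in\mathcal H^1_{loc}$ with $(1+|\xi|)^{-\beta/2}u\in L^2$. For $\beta=1$ this solution can be taken to be a ground state.
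\end{lemma}

\begin{proof}
If (\ref{sub}) fails, then along a subsequence there are $u_n$ with $\int(1+|\xi|)^{-\beta}|u_n|^2=1$ and $(u_n,h_A^nu_n)\to0$. The IMS formula and $h_A^n\ge0$ show that $u_n$ is bounded in $\mathcal H^1_{loc}$. We may therefore assume that $u_n\to u$ in $L^2_{loc}$, with $u\in\mathcal H^1_{loc}$. By (\ref{wa})
\[
\limsup_n\int_{|\xi|\ge\rho}|\xi|^{-\beta}|u_n|^2\le C\rho^{-2\alpha}.
\]
Hence $\int(1+|\xi|)^{-\beta}|u|^2=1$. For test functions $f$ we have $|(f,h_A^nu_n)|^2\le(f,h_A^nf)(u_n,h_A^nu_n)\to0$, so $u$ solves the equation. For $\beta=1$ take $\alpha=1$. Then $\int_{\rho\le|\xi|\le2\rho}|u|^2\le C/\rho$ for large $\rho$, and $u\in L^2$. Since test functions form a core for $H_A$, the function $u$ is an eigenfunction.
\end{proof}

We call $A$ \emph{subcritical} if (\ref{sub}) holds with $\beta=2$.

\section{The Decay into Any Number of Clusters}\label{sec:4}

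Let $A,B$ be disjoint clusters, and write $r=r_{AB}$. For $\vartheta>0$ put $\ell_A=|r|^\vartheta$ if $A$ is tight and $\ell_A=\vartheta|r|$ otherwise, and define $\ell_B$ in the same way. The strength of the repulsion between $A$ and $B$ is
\begin{equation}\label{gamma}
\gamma_{AB}=\lim_{\vartheta\to0}\ \liminf_{n,\,|r|\to\infty}\ \inf\bigl\{2\mu_{AB}|r|^2I^n_{AB}:\ |\xi_A|\le\ell_A,\ |\xi_B|\le\ell_B\bigr\}\in[-\infty,\infty].
\end{equation}

\begin{theorem}\label{th:main}
Suppose that $\gamma_{AB}\ge3/4$ whenever $A$ and $B$ are fragments of the same break-up, with strict inequality if the break-up is $\{A,B\}$. Then
\begin{equation}\label{kmain}
\kappa(S)\ge\min\bigl\{4,\ \tfrac14+\gamma_{AB}:\ \{A,B\}\ \text{is a break-up}\bigr\}>1 .
\end{equation}
Consequently, under R3: (a) the sequence $\psi_n$ does not spread; (b) $H(Z_{cr})$ has a bound state at threshold; (c) at $Z_{cr}$ and at all $Z_n$ with large $n$, the number of bound states at or below the threshold is uniformly bounded.
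\end{theorem}

\underline{\emph{Remark 1:}} Suppose that $2\mu_{ij}V^n_{ij}(z)\ge3/(4|z|^2)$ for all pairs, all $n$ and $|z|\ge R_0$. Since $\mu_{AB}\ge\mu_{ij}$ for $i\in A$, $j\in B$, we get $\gamma_{AB}\ge\frac34\,\#A\,\#B$. So for $N\ge3$ Theorem~3 of \cite{G06} holds with $\delta=0$, with no condition on the subsystems and with any value of the threshold.

\underline{\emph{Remark 2:}} Under the hypotheses of Theorem~4 of \cite{G06} there is a single break-up $\{A,B\}$, both fragments are tight, and $\gamma_{AB}\ge(3+\delta)/4$. That theorem is thus also a special case. The strict inequality for two--cluster break-ups cannot be relaxed, see Theorem~\ref{th:iff}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
We use the bound (\ref{kbound}) derived from Theorem~\ref{th:hardy} below. First we show, by induction on the number of particles, that $\kappa(A)\ge1$ for every fragment $A$ that is not tight. Any break-up of $A$ is part of a break-up of $S$. Hence the fragments of $A$ are tight or have $\kappa\ge1$, and any two in the same break-up have $\gamma\ge3/4$. The bound (\ref{kbound}) applied to $A$ gives $\kappa(A)\ge1$. Applied to $S$ it now gives (\ref{kmain}), and Theorem~\ref{th:agmon} gives (a)--(c).
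\end{proof}

The following theorem supplies the induction step. It bounds $\kappa$ by the Hardy constants of the relative motion of the fragments.

\begin{theorem}\label{th:hardy}
Suppose that every fragment $A$ is tight, or is subcritical, or has $\kappa(A)\ge1$. Let $\kappa>0$. Suppose that for each break-up $a$ there are real numbers $c_{AB}\le\gamma_{AB}$ such that, unless $a$ has a subcritical fragment,
\begin{equation}\label{chan}
-\Delta_y+W_a(y)\ge\frac{\kappa}{|y|^2},\qquad W_a(y):=\sum_{\{A,B\}\subset a}\frac{c_{AB}}{2\mu_{AB}|r_{AB}|^2},
\end{equation}
on test functions supported where all $r_{AB}\ne0$. Then $\kappa(S)\ge\kappa$.
\end{theorem}

For $k$ clusters $y$ has dimension $3k-3$, and Hardy's constant is $(3k-5)^2/4$. It equals $1/4$ for $k=2$ and is at least $4$ for $k\ge3$. So if the fragments are as in the theorem, and $\gamma_{AB}\ge0$ within every break-up, then
\begin{equation}\label{kbound}
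\kappa(S)\ge\min\bigl\{4,\ \tfrac14+\gamma_{AB}:\ \{A,B\}\ \text{is a break-up with no subcritical fragment}\bigr\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:hardy}]
There is $\delta_0>0$ such that, for every fragment $A$, every $\eta>0$ and all large $n$ and $\rho$,
\begin{equation}\label{frag}
h_A^n\ge\delta_0|\xi_A|^{-2}\one_{|\xi_A|\ge\rho}-\eta\rho^{-2}.
\end{equation}
For single particles this is trivial. For other tight fragments it follows from (\ref{wa}) with $\beta=0$ and $\alpha=2$. In the two remaining cases it follows from (\ref{sub}) and from (\ref{wb}).

Fix $0<\varepsilon\le\min\{1,\delta_0/3,\kappa/3\}$ and use Lemma~\ref{lem:part}. The numbers $\theta_k\le1/2$ are chosen in increasing order of $k$, and $R$ and $n$ are taken large after that. Let $u$ vanish for $|x|\le R$. For a decomposition $a$ into $k$ clusters put $v=J_au$, $\theta=\theta_k$ and $\tau=\tau_{k-1}$. Let $L_a$ be the square bracket in (\ref{ims}), with $H^n$ replaced by $H^n-\Sigma^n$. We claim that
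\begin{equation}\label{goal}
L_a\ge(\kappa-3\varepsilon)\|v/|x|\|^2 .
\end{equation}
Summing over $a$ then gives $\kappa(S)\ge\kappa-(N+3)\varepsilon$, which proves the theorem.

On $\supp v$ we have $|y|\le|x|\le2|y|$. By R1 and (\ref{supp}), $I_a^n$ tends to zero there as $R\to\infty$, uniformly in $n$. For fixed $y$ the function $v$ has the proper symmetry within each cluster, so the inequalities for $h_A^n$ may be applied to it. If $a$ is not a break-up, then $\sum_AE_A^n-\Sigma^n$ has a positive limit, and (\ref{goal}) holds for large $R$ and $n$.

Let $a$ be a break-up, and put $h=\sum_{A\in a}h_A^n$. Since $\sum_AE^n_A\ge\Sigma^n$,
\begin{equation}\label{three}
L_a\ge\|\nabla_yv\|^2+\bigl(v,\bigl[h+I_a^n-\varepsilon|\xi|^{-2}\one_{|\xi|\ge\tau_k|y|}\bigr]v\bigr).
\end{equation}
We fix $y$ and divide $h$ into three equal parts. The inequalities below are understood as expectation values in $v(\cdot,y)$.

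The first part absorbs the localization error. If $|\xi|\ge\tau_k|y|$, then some fragment has $|\xi_A|\ge\rho:=\tau_k|y|/\sqrt N$. By (\ref{frag}) with a sufficiently small $\eta$,
\begin{equation}\label{part1}
\varepsilon|\xi|^{-2}\one_{|\xi|\ge\tau_k|y|}\le\varepsilon\sum_{A\in a}|\xi_A|^{-2}\one_{|\xi_A|\ge\rho}\le\tfrac13h+\varepsilon|y|^{-2}.
\end{equation}

The second part allows us to replace $I_a^n$ by $W_a$. By (\ref{gamma}) and (\ref{supp}) there is $\vartheta>0$, independent of $\theta$, such that for large $R$ and $n$ we have $I_a^n\ge W_a-\varepsilon|y|^{-2}$ wherever all the conditions $|\xi_A|\le\ell_A$ hold. Take $\theta\le c_0\tau\vartheta$. Then these conditions hold on all of $\supp v$ for the fragments that are not tight. For a tight fragment they hold when $|\xi_A|\le|y|^{\vartheta/2}$. Since $I_a^n$ and $W_a$ tend to zero as $R\to\infty$,
\[
I_a^n\ge W_a-\varepsilon|y|^{-2}-o(1)\sum_{A\ \mathrm{tight}}\one_{|\xi_A|\ge|y|^{\vartheta/2}} .
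\]
Apply (\ref{wa}) to each tight fragment with $\beta=0$, $\alpha=3/\vartheta$ and $\rho=|y|^{\vartheta/2}$. Its negative term is $O(|y|^{-3})$, so
\begin{equation}\label{part2}
\tfrac13h+I_a^n\ge W_a-2\varepsilon|y|^{-2}.
\end{equation}

Inserting (\ref{part1}) and (\ref{part2}) into (\ref{three}) gives
\[
L_a\ge\|\nabla_yv\|^2+\bigl(v,\bigl[\tfrac13h+W_a-3\varepsilon|y|^{-2}\bigr]v\bigr).
\]
If $a$ has no subcritical fragment, we drop $h$ and use (\ref{chan}) for fixed $\xi$. If $A\in a$ is subcritical, then $|\xi_A|\le2\theta|y|$ gives $h\ge\delta(3\theta|y|)^{-2}$ for large $R$, whereas $W_a\ge-C\tau^{-2}|y|^{-2}$. For small $\theta$ this yields $\frac13h+W_a\ge\kappa|y|^{-2}$. In both cases (\ref{goal}) follows, because $|y|\le|x|$.
\end{proof}

\section{The Two-Cluster Decay with Weak Repulsion}\label{sec:5}

In this section the particles are distinguishable or spinless bosons. The energies $E_A$ are then the same as without any symmetry restriction. A ground state, when it exists, is unique and can be taken continuous and strictly positive \cite{RS,Simon82}. For a channel $\{A,B\}$ let $\phi=\phi_A\phi_B$ be the product of the normalized ground states, and write $\langle f\rangle(y)=\int f\phi^2\,d\xi$.

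\begin{theorem}\label{th:no}
Let $\inf\sigma(H)=\Sigma$, and let $\{A,B\}$ be a channel. Suppose that for $|y|>1$
\begin{equation}\label{weak}
I_{AB}\le\frac3{4|y|^2}+U+U',\qquad\text{where}\quad\int_{|y|>1}\bigl\langle U_++U'^2\bigr\rangle\frac{dy}{|y|}<\infty .
\end{equation}
Suppose also that either $U'=0$, or $A$ is tight and $\int U'\phi_A^2\,d\xi_A=0$ for all $\xi_B$ and $y$. Then $\Sigma$ is not an eigenvalue of $H$.
\end{theorem}

The idea of averaging the logarithm of a positive solution comes from \cite{HO,Goto}, where the average is over the angles of one particle. We average over the cluster ground states as well, and we regularize the logarithm so that no spectral gap is needed when $U'=0$.

\begin{proof}
Assume that $\psi>0$ is a normalized ground state. On $|y|>1$ put $\Phi=\phi|y|^{-3/2}$ and $D=I_{AB}-3/(4|y|^2)$, so that $(H-\Sigma)\Phi=D\Phi$. For $M>0$ let
\[
\Psi=\Phi+M\psi,\qquad p=\Phi/\Psi\in(0,1],\qquad\Lambda=-\log p\ge0 .
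\]
Then $(H-\Sigma)\Psi=D\Phi$ as well. Let $f=f(|y|)\ge0$ be smooth with compact support in $|y|>1$. We have $\nabla(p\Phi)=2p\nabla\Phi-p^2\nabla\Psi$ and $\Phi\nabla\Lambda=p\nabla\Psi-\nabla\Phi$, and both are square integrable over $\supp f$. Test the equation for $\Psi$ with $fp\Phi$ and the equation for $\Phi$ with $f\Phi$, and subtract. The terms containing the total potential cancel, and we get
\begin{equation}\label{logeq}
\int\Phi^2\,\nabla\Lambda\cdot\nabla f=\int\Phi^2f\,\bigl[|\nabla\Lambda|^2-D(1-p)\bigr].
\end{equation}
By (\ref{weak}), $D(1-p)\le U_++U'(1-p)$. If $U'\ne0$, let $d>0$ be the spectral gap of $H_A$, and put $\bar p=\int p\,\phi_A^2\,d\xi_A$. The ground state representation gives
\[
d\,\langle(p-\bar p)^2\rangle\le\langle|\nabla_{\xi_A}p|^2\rangle\le\langle|\nabla\Lambda|^2\rangle .
\]
Hence $\langle U'(1-p)\rangle=\langle U'(\bar p-p)\rangle\le\langle U'^2\rangle/(4d)+\langle|\nabla\Lambda|^2\rangle$.

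Let $w(s)$ and $\eta(s)$ be the integrals of $\langle\Lambda\rangle$ and of $\langle U_++U'^2/(4d)\rangle$ over the directions of $y$, at $|y|=s$. The number $K=\int_1^\infty s\,\eta(s)\,ds$ is finite and independent of $M$. From $\Lambda\le M\psi/\Phi$ and the Schwarz inequality we get
\begin{equation}\label{wl2}
\int_1^\infty w(s)^2\,\frac{ds}s\le4\pi M^2 .
\end{equation}
In polar coordinates (\ref{logeq}) implies $\int s^{-1}w'f'\,ds\ge-\int s^{-1}\eta f\,ds$. Therefore the function
\[
\frac{w'(s)}s+\int_s^\infty\frac{\eta(t)}t\,dt
\]
is nonincreasing. It is never negative, for otherwise $w(s)\to-\infty$, whereas $w\ge0$. Integrating this inequality gives $w(s_0)\le w(s)+K/2$ for $1<s_0<s$. By (\ref{wl2}), $\liminf_{s\to\infty}w(s)=0$, so $w(s_0)\le K/2$ for every $M$. But $\Lambda$ increases to infinity everywhere as $M\to\infty$, and hence so does $w(s_0)$. This is a contradiction.
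\end{proof}

Theorems~\ref{th:hardy} and \ref{th:no} fit together exactly. Suppose that there are $c_{ij}\in[0,\infty]$ and $\epsilon>0$ such that
\begin{equation}\label{tails}
\liminf_{n,\,|z|\to\infty}|z|^2V^n_{ij}(z)\ge c_{ij},\qquad V_{ij}(z)\le c_{ij}|z|^{-2}+O(|z|^{-2-\epsilon}).
\end{equation}
The second condition is void if $c_{ij}=\infty$. Short--range forces, inverse square tails and repulsive Coulomb tails are all included. Put $\Gamma_{AB}=2\mu_{AB}\sum_{i\in A,j\in B}c_{ij}$, so that $\gamma_{AB}\ge\Gamma_{AB}\ge0$. A \emph{resonance} of a cluster $A$ is a solution $u\in\mathcal H^1_{loc}$ of $(H_A-E_A)u=0$ with $(1+|\xi_A|)^{-1}u\in L^2$ and $u\notin L^2$.

\begin{theorem}\label{th:iff}
Assume R3 and (\ref{tails}), let the $\psi_n$ be ground states, and suppose that no fragment has a resonance. If $\Gamma_{AB}>3/4$ for every two--cluster channel $\{A,B\}$, then $\psi_n$ does not spread and $H(Z_{cr})$ has a ground state. Otherwise $\psi_n$ fully spreads and $H(Z_{cr})$ has no ground state.
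\end{theorem}

\begin{proof}
Here $\inf\sigma(H)=\lim\lambda_n=\Sigma$. Suppose that a channel has $\Gamma_{AB}\le3/4$. We have $V_{ij}(z)\le c_{ij}|z|^{-2}+v(z)$ for $i\in A$, $j\in B$, where $0\le v\in L^2\cap L^q$ for some $q<3/2$. Write $x_i-x_j=r+\zeta_{ij}$, where $r=r_{AB}$ and $\zeta_{ij}$ depends only on $\xi$. Then (\ref{weak}) holds with $U'=0$ and
\[
U=\sum_{i\in A,\,j\in B}\Bigl[c_{ij}\bigl(|r+\zeta_{ij}|^{-2}-|r|^{-2}\bigr)_++v(r+\zeta_{ij})\Bigr].
\]
Indeed, the integral of the first term against $dr/|r|$ converges, and by scaling it is the same for all $\zeta_{ij}\ne0$. The integral of the second is bounded uniformly in $\zeta_{ij}$ by H\"older's inequality. Theorem~\ref{th:no} now gives the second assertion. This part of the proof applies to any subsystem that is not tight.

Next we show by induction that a fragment $A$ that is not tight either is subcritical, or has a ground state and $\kappa(A)>1$. If this holds for the fragments of $A$, then (\ref{kbound}) gives
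\begin{equation}\label{kchan}
\kappa(A)\ge\min\bigl\{4,\ \tfrac14+\Gamma_{BC}:\ \{B,C\}\ \text{is a channel of }A\bigr\}\ge\tfrac14 .
\end{equation}
By Lemma~\ref{lem:alt} and the absence of resonances, $A$ is subcritical or has a ground state. In the latter case the first paragraph excludes channels with $\Gamma_{BC}\le3/4$, so $\kappa(A)>1$. This completes the induction. Hence (\ref{kchan}) also holds for $S$, and Theorem~\ref{th:agmon} gives the first assertion.
\end{proof}

The condition on resonances cannot be dropped. For three particles with attractive short--range forces, a resonance in one pair rules out a zero energy ground state \cite{G12c}, although there is no two--cluster channel.

\section{Behavior of Bound States in Coulomb Systems}\label{sec:6}

We now assume that
\begin{equation}\label{coul}
|z|\,V_{ij}^n(z)\to q_iq_j\qquad(n,\,|z|\to\infty),
\end{equation}
and write $Q_A=\sum_{i\in A}q_i$. A fragment is \emph{charged} if $Q_A\ne0$. Theorem~\ref{th:main} already applies if all fragments have charges of one sign. For atoms we need to admit neutral fragments too.

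\begin{theorem}\label{th:coul}
(a) Let the statistics be arbitrary. Suppose that every channel has at least two charged fragments, and no two of opposite sign. Then there is $c>0$ such that $H^n-\Sigma^n\ge c/|x|$ at infinity. Hence $\kappa(S)=\infty$, and Theorem~\ref{th:agmon} applies.

(b) Let the particles be as in Sec.~\ref{sec:5}, and let $V_{ij}(z)-q_iq_j/|z|$ be radial and $O(|z|^{-2-\epsilon})$ at infinity. If $\inf\sigma(H)=\Sigma$ and there is a channel $\{A,B\}$ with $A$ tight and neutral, then $\Sigma$ is not an eigenvalue of $H$.
\end{theorem}

\begin{proof}
(a) We use induction on $N$, and Lemma~\ref{lem:part} with $\varepsilon=1$. The errors in (\ref{ims}) are $O(|x|^{-2})$ and are negligible for large $R$. Decompositions that are not break-ups are treated as before. Let $a$ be a break-up into $k$ clusters, and put $\theta=\theta_k$, $\tau=\tau_{k-1}$. By (\ref{supp}) and (\ref{coul}), on $\supp J_a$
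\begin{equation}\label{mono}
I_a^n\ge\sum_{\{A,B\}\subset a}\frac{Q_AQ_B}{|r_{AB}|}-\frac{C\theta\tau^{-2}+o(1)}{|x|}\qquad(n,\,R\to\infty).
\end{equation}
No two fragments of $a$ have opposite charges, since the same would be true of a channel refining $a$. If two fragments are charged, the sum in (\ref{mono}) is at least $c'/|x|$, with $c'>0$ independent of $\theta$. It then suffices to take $\theta$ small. This is always the case for $k=N$, where $a$ is a channel.

Suppose that at most one fragment of $a$ is charged, and refine $a$ to a channel. The pieces of a neutral fragment are all neutral, because opposite charges do not occur. So exactly one fragment $A$ of $a$ is charged. It has no ground state, for otherwise $A$ and the neutral pieces would form a channel with only one charged fragment. In particular, $A$ is not tight. Any channel of $A$, together with the neutral pieces, is a channel of $S$. Thus $A$ satisfies the hypothesis, and by induction $h_A^n\ge c/|\xi_A|$ at infinity. Lemma~\ref{lem:alt} now gives
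\[
h_A^n\ge\frac{\delta}{1+|\xi_A|}\ge\frac{\delta}{2\theta|x|}
\]
on $\supp J_a$ for large $R$, with $\delta$ independent of $\theta$. For small $\theta$ this dominates the error in (\ref{mono}).

(b) Let $\zeta_i$ be the position of particle $i$ relative to the center of mass of $A$. Since $Q_A=0$, the electrostatic potential of $A$ is
\[
P(z)=\sum_{i\in A}q_i\bigl(|z-\zeta_i|^{-1}-|z|^{-1}\bigr),\qquad\text{and by scaling}\quad\int P^2\,dz\le C\sum_{i\in A}|\zeta_i| .
\]
Let $\bar P$ be its average with the weight $\phi_A^2$. The function $\phi_A$ is rotation invariant by uniqueness, and it decays exponentially \cite{Agmon}. By Newton's theorem $|\bar P(z)|\le|z|^{-1}\sum_{i\in A}|q_i|\int_{|\zeta_i|\ge|z|}\phi_A^2\,d\xi_A$, so $\bar P\in L^1\cap L^2$. Put $U'=\sum_{j\in B}q_j(P-\bar P)(\zeta_j)$ and $U=I_{AB}-U'$. Then $U$ is the sum of the terms $q_j\bar P(\zeta_j)$ and of the short--range parts of the potentials. Integrating first over $y$, as in the proof of Theorem~\ref{th:iff}, we obtain (\ref{weak}). Theorem~\ref{th:no} applies.
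\end{proof}

Consider a nucleus of charge $Z>0$ and of finite or infinite mass. Let $E_j(Z)$ be its lowest energy with $j$ electrons, which may be fermions with spin or bosons. A charge $Z_{cr}>0$ is \emph{critical} for $N_e$ electrons if $E_{N_e}(Z_{cr})=E_{N_e-1}(Z_{cr})$, while $E_{N_e}(Z_n)<E_{N_e-1}(Z_n)$ for some sequence $Z_n\to Z_{cr}$. Zhislin's theorem \cite{Zh,Simon70} states that $E_{j+1}(Z)<E_j(Z)$ for $Z>j$. In particular $Z_{cr}\le N_e-1$.

\begin{theorem}\label{th:atom}
If $Z_{cr}<N_e-1$, then the atom has a ground state at $Z_{cr}$, and its ground states at $Z_n$ do not spread.
\end{theorem}

\begin{proof}
Here $\Sigma=E_{N_e-1}$, and the ground states at $Z_n$ satisfy R3. A cluster consisting only of two or more electrons has no ground state. So a channel consists of a core with $j\le N_e-1$ electrons, where $E_j=E_{N_e-1}$, and of $N_e-j$ single electrons. If $j=N_e-1$, both fragments are negatively charged. If $j\le N_e-2$, there are at least two single electrons. The core is then neutral or negative, since $Z_{cr}>j$ would give $E_{N_e-1}\le E_{j+1}<E_j$. Theorem~\ref{th:coul}(a) applies.
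\end{proof}

Gridnev \cite{G12} proved this for $N_e-2<Z_{cr}<N_e-1$ and conjectured that the lower bound is unnecessary. The condition $Z_{cr}<N_e-K$ of \cite{BFLS} was believed there to be optimal. It leaves out the case of a neutral core with $K\ge2$ free electrons. At the remaining value $Z_{cr}=N_e-1$ a bosonic atom has no ground state, by Theorem~\ref{th:coul}(b) and Zhislin's theorem. For static nuclei this is due to Goto \cite{Goto}.

Finally, consider three distinguishable particles with fixed masses and charges $\{q_1,q_2,-1\}$, where $q_1,q_2>0$ are the parameters \cite{MRW,G06}. The system is \emph{stable} if $\inf\sigma(H)<\Sigma$. Call the pair $(i3)$, $i=1,2$, \emph{lowest} if its energy $-\mu_{i3}q_i^2/2$ equals $\Sigma$.

\begin{theorem}\label{th:three}
At a point of the stability border there is a bound state at threshold if and only if $q_i>1$ for every lowest pair $(i3)$.
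\end{theorem}

\begin{proof}
The stable set is open. At a border point we therefore have $\inf\sigma(H)=\Sigma$, and R3 holds along a sequence of stable points. Each break-up consists of a lowest pair, which is tight and has charge $q_i-1$, and of the remaining positive particle. If $q_i<1$, their Coulomb attraction makes the system stable \cite{Simon70}. Hence $q_i\ge1$ for every lowest pair. If all these inequalities are strict, apply Theorem~\ref{th:coul}(a). Otherwise apply Theorem~\ref{th:coul}(b).
\end{proof}

Most of the border was treated in \cite{G06,G12}. At the point $(q_1^0,1)$, where the straight part of the border ends, a bound state at threshold was conjectured in \cite{G06}. Theorem~\ref{th:three} shows that there is none.

\section{Conclusions}\label{sec:7}

Repulsion above the two--body critical strength between the decay products forces a bound state at threshold, whatever the structure of the threshold and the statistics. For ground states with the tails (\ref{tails}) and no resonant fragments, only the two--cluster channels matter, and $3/4$ is the exact dividing line.

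Some questions are not settled here. We do not obtain an exact criterion when a fragment has a resonance. For the same reason we do not claim that $3/4$ is optimal for pairs of fragments within a break-up into three or more clusters, although the appendix shows that some condition on these pairs is needed. Theorem~\ref{th:coul}(a) does not cover Coulomb channels with three or more fragments of which at most one is charged. Finally, the converse results rely on positivity and do not apply to fermions.

\appendix
\section{Two--Cluster Break-ups vs All Break-ups}

It is natural to ask whether Theorem~\ref{th:main} remains true if repulsion is assumed only in the two--cluster break-ups. It does not, however strong that repulsion is.

\begin{theorem}
For every $\gamma$ there is a three--particle system satisfying R1--3 such that $\gamma_{AB}>\gamma$ for all decompositions $\{A,B\}$, but $\psi_n$ fully spreads and $\Sigma$ is not an eigenvalue of $H$.
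\end{theorem}

\begin{proof}
Take distinguishable particles of mass $1/2$, and let $v(z)=(|z|^2-4)\one_{|z|\le L}$. The oscillator $-2\Delta+|z|^2$ has the lowest energy $3\sqrt2>4$. Use the IMS formula with cutoffs that vary only in the shell $L/2\le|z|\le L$. The error is $O(L^{-2})$ and is supported in the shell, where $v\ge L^2/4-4$. It follows that $-2\Delta+v\ge0$ for large $L$. On the other hand, $H_0+\sum_{i<j}|x_i-x_j|^2=-\Delta+3|x|^2$ on $\mathbb{R}^6$ has the lowest energy $6\sqrt3<12$. So for large $L$ there is $f\in C_0^\infty(X)$, supported where all $|x_i-x_j|<L$, on which $H_0+\sum v(x_i-x_j)$ has a negative expectation value.

Choose $b\in X$ such that the vectors $b_{ij}=b_i-b_j$ have the lengths $4L$, $8L$ and $12L$. For $K>0$ put $V_{ij}(z)=K\min(1,|z|^{-2})$ and
\[
V^n_{ij}(z)=\begin{cases}n^{-2}v(z/n-b_{ij})&\text{if }|z/n-b_{ij}|\le L,\\ V_{ij}(z)&\text{otherwise.}\end{cases}
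\]
Inside the wells $3Ln\le|z|\le13Ln$, so R1 and R2 hold. All pair Hamiltonians are nonnegative, whence $\Sigma^n=\Sigma=0$. The trial function $f(x/n-b)$ shows that $H^n$ has an eigenvalue in $[-12n^{-2},0)$, which gives R3. The limiting potentials are positive, so zero is not an eigenvalue of $H$, and $\psi_n$ fully spreads.

In (\ref{gamma}) the two distances between the single particle and the members of the pair are $|r|(1+O(\vartheta))$. The three wells occupy the separated radial ranges $[3,5]Ln$, $[7,9]Ln$ and $[11,13]Ln$. For small $\vartheta$, therefore, at most one of the two potentials is evaluated in its well, and there it is at least $-4n^{-2}\ge-676L^2|z|^{-2}$. Hence $\gamma_{AB}\ge2\mu_{AB}(K-676L^2)$, which exceeds $\gamma$ for large $K$.
\end{proof}

\end{document}
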